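\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\area}{\mathscr H^2}
\newcommand{\B}{\mathcal B}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}
\DeclareMathOperator{\II}{I\!I}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Index and area of free boundary minimal surfaces]{Index bounds the area of free boundary minimal surfaces:\\ a proof without surgery}
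\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Carlotto and Franz that, under positivity conditions on the scalar curvature and on the boundary mean curvature of a three-manifold, the Morse index of a free boundary minimal surface controls its area, total curvature and topology. An integral estimate on intrinsic balls replaces the degeneration analysis and the surgery.
\end{abstract}

\maketitle

\section{Introduction}

A surface $\Sigma$ in a compact Riemannian three-manifold $(M,g)$, with $\partial\Sigma\subset\partial M$, is a \emph{free boundary minimal surface} if its area is stationary when $\partial\Sigma$ is allowed to slide along $\partial M$. Equivalently, $\Sigma$ is minimal and is orthogonal to $\partial M$ along $\partial\Sigma$. One can measure the complexity of such a surface by its area, its topology or its Morse index. In general the index does not control the area, as the flat annuli in $T^2\times[0,1]$ show. A. Carlotto and G. Franz \cite{CF} found that it controls both area and topology if the scalar curvature $R_g$ and the boundary mean curvature $H^{\partial M}$ satisfy one of the following conditions:
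\begin{enumerate}[label={\normalfont(\roman*)}]
\item\label{c1} $R_g>0$, $H^{\partial M}\ge0$, and no component of $\partial M$ is minimal;
\item\label{c2} $R_g\ge0$ and $H^{\partial M}>0$.
\end{enumerate}
The purpose of this article is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem 1.4]{CF}}]\label{thm:main}
Let $(M^3,g)$ be a compact Riemannian manifold with boundary satisfying \ref{c1} or \ref{c2}, and let $I\in\N$. If $\Sigma\subset M$ is a compact, connected, embedded free boundary minimal surface with $\partial\Sigma\neq\emptyset$ and index at most $I$, then its area, its total curvature $\int_\Sigma|A|^2$, its genus and the number of its boundary components are bounded by a constant depending only on $M$, $g$ and $I$.
\end{theorem}

Neither $M$ nor $\Sigma$ is assumed to be orientable, and $\Sigma$ may be one-sided.

\subsection{Earlier approaches}

For closed surfaces in positive scalar curvature the corresponding theorem is due to Chodosh--Ketover--Maximo \cite{CKM}, and the proof in \cite{CF} extends their method up to the boundary. One passes to a limit lamination and removes its singularities. One then describes the necks of the surfaces at all scales, using the Euclidean index estimates of \cite{ChoMax}, and cuts them out. Once the area is bounded, the other conclusions come from the bubbling analysis of \cite{ABCS}.

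Two later works treat surfaces without boundary. Meeks--P\'erez \cite{MP} bound the area of intrinsic balls and combine this with a diameter estimate. This is the closest in outline to what we do, but their bound rests on a multi-scale structure theorem. Recently R. Caniato \cite{Can} used Riemann--Roch and balanced maps to projective space to obtain bounds that are linear in the index, for closed, orientable, two-sided surfaces in positive scalar curvature. His argument absorbs an error term by means of the strict positivity of $R_g$, and for one-sided surfaces it bounds the topology in terms of index \emph{and} area. Thus, even apart from the boundary, it does not give Theorem~\ref{thm:main} as it stands.

\subsection{Intrinsic balls and area blow-up}

We never describe the necks. All we need to know about them is contained in the following estimate, which holds without curvature assumptions.

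\begin{proposition}\label{prop:balls}
Let $(M^3,g)$ be compact, and let $\Sigma\subset M$ be a compact, connected, embedded free boundary minimal surface with $\Sigma\cap\partial M=\partial\Sigma$ and index at most $I$. Then every intrinsic ball of radius $r$ in $\Sigma$ has area and total curvature at most $C(M,g,I,r)$.
\end{proposition}

The proof starts from Pogorelov's estimate for stable discs \cite{Pog}. As in Colding--Minicozzi \cite[Lemma 3.1]{CM}, that estimate has enough room to allow for a cutoff function. We use the cutoff to discard the smallest unstable ball, and repeat at most $I$ times.

Now consider a sequence of surfaces of bounded index whose area concentrates at a point. By Proposition~\ref{prop:balls}, many intrinsically distant sheets pass near that point. They collapse onto a complete non-compact surface with a positive Jacobi field. Under \ref{c1} this is impossible, by the argument of Schoen--Yau \cite{SY}, and the proof ends there. Under \ref{c2} we only learn that the area stays bounded near $\partial M$. To propagate this information inwards we prove the following fact.

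\begin{proposition}\label{prop:ends}
Let $(M^3,g)$ be compact with $R_g\ge0$. Let $E\subset M$ be a complete, connected minimal surface with compact boundary and bounded second fundamental form, lying at positive distance from $\partial M$. If $E$ is embedded, in the sense that its topology is the one induced by $M$, then $E$ is compact.
\end{proposition}

Related properness theorems were obtained by Rosenberg \cite{Ros} and Meeks--Rosenberg \cite{MR}. Our proof applies a variant of Fischer-Colbrie's completeness argument \cite{FC} to the gap between consecutive sheets of $E$.

\begin{remark}
In \cite[Section 8]{CF} (we refer to the arXiv version) the limit leaf is shown to be a disc through Proposition 1.8 of that paper, which concerns surfaces with non-empty boundary. Leaves without boundary can be handled as in \cite{CKM} under \ref{c1}, but we did not find an argument for them under \ref{c2}. One is needed, since \ref{c2} allows a flat region $T^2\times[0,1]$. For an example, give $S^2$ a metric of non-negative curvature containing a flat cylinder, and take the connected sum \cite{GL} of $S^2\times S^1$, at a point of positive scalar curvature, with a small ball of the round $S^3$. This case is the only reason for Proposition~\ref{prop:ends}.
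\end{remark}

\subsection{Plan of the article}

Section~\ref{sec:notation} fixes the notation and recalls the classical tools. Proposition~\ref{prop:balls} is proved in Section~\ref{sec:balls}, Proposition~\ref{prop:ends} in Section~\ref{sec:conformal}, and Theorem~\ref{thm:main} in Section~\ref{sec:proof}. No result of \cite{ABCS,Can,CF,CKM,ChoMax,MP} is used.

\section{Notation and preliminaries}\label{sec:notation}

\subsection{Basic notation}

For a surface in $M$ we write $\nu$ for a local unit normal, $\eta$ for the outward conormal, $A$ and $H$ for the second fundamental form and its trace, $K$ for the Gauss curvature and $k$ for the geodesic curvature of the boundary. The distance $d$ and the balls $B_r(x)$ are \emph{intrinsic}, and \emph{complete} means complete as a metric space. The second fundamental form $\II$ of $\partial M$ is taken positive for the Euclidean ball, so that $k+\II(\nu,\nu)=H^{\partial M}$ along a free boundary. Unless otherwise stated, $c$ and $C$ are positive constants depending only on $(M,g)$.

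If the metric of a surface is multiplied by $e^{2u}$, the new curvatures satisfy
\begin{equation}\label{eq:conf}
e^{2u}\tilde K=K-\Delta u,\qquad e^u\tilde k=k+\partial_\eta u .
\end{equation}
We fix a smooth function $\varphi\ge0$ on $M$ whose outward normal derivative is positive and so large that $\partial M$ is strictly convex for $\bar g=e^{2\varphi}g$. On a minimal surface $\Delta\varphi$ is the tangential trace of the ambient Hessian, so $|\nabla\varphi|+|\Delta\varphi|\le C$. Recall that, in a surface with strictly convex boundary, shortest paths are geodesics and can meet the boundary only at their endpoints.

\subsection{Stability}

By the Gauss equation, the Jacobi operator of a two-sided surface is
\begin{equation}\label{eq:jac}
J=\Delta+\Ric(\nu,\nu)+|A|^2=\Delta-K+\tfrac12\big(R_g+|A|^2+H^2\big).
\end{equation}
On a free boundary minimal surface, a \emph{Jacobi field} is a solution of $J\omega=0$ with $\partial_\eta\omega=\II(\nu,\nu)\omega$ on the boundary. The index of a compact free boundary minimal surface $\Sigma$ is that of the form
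\[
Q(V)=\int_\Sigma|\nabla^\perp V|^2-\big(\Ric(\nu,\nu)+|A|^2\big)|V|^2-\int_{\partial\Sigma}\II(\nu,\nu)|V|^2
\]
on normal vector fields. A relatively open set $\Omega\subset\Sigma$, which may meet $\partial\Sigma$, is \emph{stable} if $Q\ge0$ on fields with compact support in $\Omega$. We use the index bound only in this way: there are at most $I$ pairwise disjoint unstable open sets.

Fix a vector field $W$ on $M$ extending the outward unit normal of $\partial M$. For Lipschitz $f\ge0$, the divergence theorem gives
\begin{equation}\label{eq:trace}
\int_{\partial\Sigma}f=\int_\Sigma\operatorname{div}_\Sigma(fW)\le C\int_\Sigma\big(|\nabla f|+f\big).
\end{equation}
Apply this to $f^2$ to estimate the boundary term of $Q$. If $\Omega$ is stable and two-sided, we get
\begin{equation}\label{eq:stab}
\int_\Sigma|A|^2f^2\le\frac32\int_\Sigma|\nabla f|^2+C\int_\Sigma f^2
\end{equation}
for every Lipschitz function $f$ vanishing outside $\Omega$.

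\subsection{Limits of minimal surfaces}\label{sub:limits}

In this subsection we assume \ref{c1} or \ref{c2}. A complete, connected, immersed free boundary minimal surface, possibly with empty boundary, then meets $\partial M$ only along its boundary. Otherwise, by the strong maximum principle, it would cover a component of $\partial M$, which would be minimal. We also recall that two minimal discs with a common interior point either coincide near that point or cross transversally along arcs issuing from it.

Let $\Sigma_j$ be compact embedded free boundary minimal surfaces, and suppose that $|A|$ is uniformly bounded on balls $B_{r_j}(x_j)\subset\Sigma_j$ with $r_j\to\infty$. By elliptic estimates for local graphs and the Arzel\`a--Ascoli theorem, a subsequence of $(\Sigma_j,x_j)$ converges to a complete, connected, immersed free boundary minimal surface $(L,x)$. This means that, on each compact domain, the immersion of $L$ is a smooth limit of immersions into $\Sigma_j$ that preserve the boundary and send $x$ to within intrinsic distance $o(1)$ of $x_j$. Passing to the universal cover, we take $L$ simply connected, hence two-sided.

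The next lemma is standard (cf. \cite[Section 6]{ACS}).

\begin{lemma}\label{lem:sheets}
In this setting, let $x_j'\in\Sigma_j$ have the same limit in $M$ as $x_j$. Suppose that the balls $B_{r_j}(x_j')$ have uniformly bounded curvature and are disjoint from $B_{r_j}(x_j)$. Then $(\Sigma_j,x_j')$ also converges to $(L,x)$, and $L$ has a positive Jacobi field.
\end{lemma}

\begin{proof}
Any subsequential limit $L'$ of $(\Sigma_j,x_j')$ meets $L$ at the base point. It cannot cross $L$, since a crossing would persist for large $j$. So $L$ and $L'$ agree near that point, by the strong maximum principle or, on $\partial M$, by the Hopf lemma. Continuing along paths gives $L'=L$.

Define the graph of a function $v$ on $L$ as $y\mapsto\widehat{\exp}_y(v(y)\nu(y))$, using the exponential map of an auxiliary metric for which $\partial M$ is totally geodesic. Over any compact domain, the two sheets are graphs of functions $v_j,v_j'$ tending smoothly to zero. The difference $v_j'-v_j$ vanishes nowhere. It solves a linear elliptic boundary problem whose coefficients converge to those of the Jacobi problem. Divide it by its value at $x$. By the Harnack inequality and Schauder estimates, a subsequence converges to a positive Jacobi field on $L$.
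\end{proof}

In case \ref{c2} we also use the classical interior compactness theorem, once.

\begin{theorem}[Choi--Schoen \cite{CS}, White \cite{Whi87}]\label{thm:CS}
Let $U\subset M\setminus\partial M$ be open, and let $\Gamma_j$ be properly embedded minimal surfaces in $U$, without boundary, with uniformly bounded area and total curvature. Then a subsequence converges to a smooth, properly embedded minimal surface in $U$, locally in the Hausdorff sense, and smoothly with finite multiplicity away from a finite set.
\end{theorem}

\section{Size of intrinsic balls}\label{sec:balls}

Let $\Sigma$ be as in Proposition~\ref{prop:balls}. Its boundary is strictly convex in the metric induced by $\bar g$. We denote by $\bar d$, $\B_r(x)$, $\bar\mu$ and $\bar K$ the intrinsic distance, open balls, area and Gauss curvature of this metric. Since $g$ and $\bar g$ are uniformly equivalent, it is enough to bound
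\[
m(x,r)=r^{-2}\,\bar\mu(\B_r(x))+\int_{\B_r(x)}|A|^2 .
\]

\subsection{Two local estimates}

The first lemma passes from one scale to a comparable one.

\begin{lemma}\label{lem:cover}
Let $0<s\le1$. Then $\bar\mu(\B_s(x))\ge cs^2$ for all $x\in\Sigma$. Moreover, if $m(\cdot,s)\le\Lambda$ on $\Sigma$, then $m(\cdot,ns)\le C(M,g,n,\Lambda)$ on $\Sigma$ for every integer $n\ge1$.
\end{lemma}

\begin{proof}
Embed $M$ isometrically in a Euclidean space. There the mean curvature $\vec H$ of $\Sigma$ is bounded by $C$. For Lipschitz $f\ge0$, the Michael--Simon inequality \cite{MS} and \eqref{eq:trace} give
\[
\|f\|_{L^2(\Sigma)}\le C\int_\Sigma\big(|\nabla f|+|\vec H|f\big)+C\int_{\partial\Sigma}f\le C\int_\Sigma\big(|\nabla f|+f\big).
\]
Letting $f$ approximate the indicator of a ball, we see that $a(r)=\bar\mu(\B_r(x))$ satisfies $\sqrt a\le C(a'+a)$ almost everywhere. Hence $(\sqrt a)'\ge c$ as long as $a\le c$, and the lower bound follows.

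Take a maximal $s/4$-separated subset of $\Sigma$. The balls of radius $s/8$ about its points are disjoint. By the lower bound, each of these points has at most $C\Lambda$ of them within distance $3s/4$. A path from $x$ of length less than $ns$ splits into $4n$ arcs shorter than $s/4$, so it is shadowed by a chain of $4n$ such steps. Therefore $\B_{ns}(x)$ is covered by $(C\Lambda)^{4n}$ balls of radius $s$.
\end{proof}

The second is Pogorelov's estimate, with some balls removed.

\begin{lemma}\label{lem:pog}
There is $r_0=r_0(M,g)\in(0,1/2]$ with the following property. Let $r\le r_0$, and suppose that $\B_r(x)\setminus\bigcup_{i=1}^n\overline{\B_{r_i}(p_i)}$ is stable for some points $p_i\in\Sigma$ and radii $r_i>0$, with $n\ge0$. Then
\[
m(x,r/2)\le C(1+m_0),\qquad\text{where }m_0=\sum_{i=1}^n m(p_i,2r_i).
\]
\end{lemma}

\begin{proof}
Set $f=(1-\bar d(x,\cdot)/r)_+$ and
\[
\mathcal E=\int_\Sigma|\nabla f|^2=r^{-2}\bar\mu(\B_r(x)),\qquad \mathcal T=\int_\Sigma|A|^2f^2 ,
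\]
where we used the conformal invariance of the Dirichlet integral. Note that $\int_\Sigma f^2\le Cr^2\mathcal E$.

Since the boundary is strictly convex, every point is joined to $x$ by a minimizing $\bar g$-geodesic. Write $d\bar\mu=\lambda\,dt\,d\theta$ in polar coordinates at $x$. As long as a geodesic from $x$ minimizes, we have $\lambda\ge0$ and $\lambda''=-\bar K\lambda\le\bar K_-\lambda$, where $\bar K_-=\max\{-\bar K,0\}$. Thus
\[
\lambda(t)\le t+\int_0^t(t-s)\,\bar K_-\lambda\,ds .
\]
Integrate in $t$ over the minimizing part of $[0,r]$, and then in $\theta$. This gives $\mathcal E\le\pi+\frac12\int\bar K_-f^2\,d\bar\mu$. By \eqref{eq:conf} and the Gauss equation, $e^{2\varphi}\bar K_-\le\frac12|A|^2+C$. Hence
\begin{equation}\label{eq:ET}
\mathcal E\le\pi+\tfrac14\mathcal T+Cr^2\mathcal E .
\end{equation}

For small $r_0$ the ball $\B_r(x)$ lies in a coordinate ball or half-ball of $M$. It is therefore two-sided, as is any properly embedded surface in a simply connected manifold. Let $\psi$ be the minimum of $1$ and of the functions $(\bar d(p_i,\cdot)/r_i-1)_+$. It vanishes on the removed balls and equals $1$ outside $\bigcup_i\B_{2r_i}(p_i)$. Applying \eqref{eq:stab} to $f\psi$, we find
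\[
\mathcal T\le3\mathcal E+3\int_\Sigma|\nabla\psi|^2+Cr^2\mathcal E+\int_{\{\psi<1\}}|A|^2\le(3+Cr^2)\,\mathcal E+12m_0 .
\]
For small $r_0$, inserting this in \eqref{eq:ET} yields $\mathcal E\le\pi+\frac78\mathcal E+3m_0$. So $\mathcal E+\mathcal T\le C(1+m_0)$, and we conclude because $m(x,r/2)\le4(\mathcal E+\mathcal T)$.
\end{proof}

\subsection{Discarding the unstable balls}

\begin{proof}[Proof of Proposition~\ref{prop:balls}]
Start with $\Omega_1=\Sigma$, and suppose that $\Omega_n$ has been defined. If $\B_{r_0}(x)\cap\Omega_n$ is stable for every $x\in\Sigma$, stop. Otherwise let $r_n$ be the smallest of the radii $r_0,r_0/2,r_0/4,\dots$ for which some set $\B_{r_n}(p_n)\cap\Omega_n$ is unstable. It exists because all sufficiently small balls of the compact surface $\Sigma$ are stable. Put $\Omega_{n+1}=\Omega_n\setminus\overline{\B_{r_n}(p_n)}$. The unstable sets so obtained are disjoint, so at most $I$ balls are removed.

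By the choice of $r_n$, the set $\B_{r_n/2}(x)\cap\Omega_n$ is stable for every $x$. Lemma~\ref{lem:pog} gives
\[
m(\cdot,r_n/4)\le C\Big(1+\sum_{i=1}^{n-1}m(p_i,2r_i)\Big)\quad\text{on }\Sigma ,
\]
and Lemma~\ref{lem:cover} then bounds $m(p_n,2r_n)$ in terms of the same sum. By induction, all the numbers $m(p_n,2r_n)$ are at most $C(M,g,I)$. When the process stops, Lemma~\ref{lem:pog} gives $m(\cdot,r_0/2)\le C(M,g,I)$, and Lemma~\ref{lem:cover} extends the bound to larger radii.
\end{proof}

We also record a form of the curvature estimates of Schoen \cite{Sch} and Guang--Li--Zhou \cite{GLZ}.

\begin{corollary}\label{cor:curv}
There is a set $P\subset\Sigma$ of at most $I$ points such that $|A|\le C$ wherever $d(\cdot,P)\ge1$.
\end{corollary}

\begin{proof}
Let $P$ be the set of centres of a maximal disjoint family of unstable balls $\B_{r_0}(p)$. If $d(x,P)\ge1$, then $\bar d(x,P)\ge2r_0$, so $\B_{r_0}(x)$ is stable. Suppose that $|A|(x)$ is unbounded along a sequence of such balls. Rescale to unit curvature at a maximum point of $(r_0-\bar d(x,\cdot))|A|$. In the limit we get a complete, non-flat minimal surface in $\R^3$, possibly with free boundary on a plane. By \eqref{eq:stab} it satisfies $\int|A|^2f^2\le\frac32\int|\nabla f|^2$ for all $f$ with compact support. By Lemma~\ref{lem:pog} with $n=0$, its intrinsic balls have at most quadratic area growth. The logarithmic cutoff functions then give $A=0$, a contradiction.
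\end{proof}

\section{Compactness through conformal changes}\label{sec:conformal}

\subsection{Divergent shortest paths}

Let $(N,h)$ be a complete, connected, non-compact surface, let $u$ be a smooth function on it, and set $\tilde h=e^{2u}h$. Assume that $\partial N$ is either compact or strictly convex for $\tilde h$.

There is a path $\gamma$ that leaves every compact set and minimizes $\tilde h$-length between any two of its points. If $\tilde h$ is complete, take a ray. If not, there is such a path of \emph{finite} $\tilde h$-length. Indeed, by the Hopf--Rinow theorem \cite[Theorem 2.5.28]{BBI}, a locally compact length space is complete if every shortest path defined on a finite interval $[0,a)$ extends continuously to $[0,a]$.

In both cases $\gamma$ has infinite $h$-length and, after dropping an initial arc, it avoids $\partial N$. The second variation of length gives
\begin{equation}\label{eq:second}
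\int_\gamma\tilde K\zeta^2\,d\tau\le\int_\gamma\dot\zeta^2\,d\tau
\end{equation}
for every Lipschitz $\zeta$ that has compact support and vanishes at the initial point. Here $\tau$ is $\tilde h$-arclength and the dot denotes $d/d\tau$. The following lemma adapts \cite[Theorem 1]{FC} to allow for a bounded error.

\begin{lemma}\label{lem:complete}
In this setting, if $\tilde K\ge|du|^2_{\tilde h}-\kappa$ for some constant $\kappa$, then $\tilde h$ is complete.
\end{lemma}

\begin{proof}
Otherwise, parametrize $\gamma$ by $\tau\in(0,2\ell]$ so that it diverges as $\tau\to0$. For $0<\eps<\ell$ let $\zeta=\sqrt\tau$ on $[\eps,\ell]$, cut off linearly on $[\eps/2,\eps]$ and on $[\ell,2\ell]$. Then \eqref{eq:second} gives
\[
\int_\eps^\ell\tau\dot u^2\,d\tau\le\tfrac14\log(\ell/\eps)+C',
\]
with $C'$ independent of $\eps$. Since $|\dot u|\le\tau\dot u^2+\frac1{4\tau}$, we get $|u(\eps)-u(\ell)|\le\frac12\log(\ell/\eps)+C'$. So $e^{-u}=O(\tau^{-1/2})$, and the $h$-length $\int e^{-u}d\tau$ of $\gamma$ is finite, a contradiction.
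\end{proof}

\subsection{Surfaces with a positive Jacobi field}

The next statement is the qualitative part of the diameter estimates of \cite{SY} and \cite[Proposition 1.8]{CF}. We use the same conformal metric as \cite{FC} and \cite{CF}.

\begin{lemma}\label{lem:jacobi}
Let $L$ be a complete, non-compact, simply connected, immersed free boundary minimal surface in $M$ with a positive Jacobi field $\omega$. Then \ref{c1} does not hold. If \ref{c2} holds, then $\partial L=\emptyset$.
\end{lemma}

\begin{proof}
By \eqref{eq:jac}, the function $u_0=\log\omega$ satisfies
\begin{equation}\label{eq:u0}
K-\Delta u_0\ge\tfrac12R_g+|\nabla u_0|^2,\qquad k+\partial_\eta u_0=H^{\partial M}.
\end{equation}
Assume \ref{c1} and take $u=u_0+\eps\varphi$. For small $\eps>0$ we have $K-\Delta u\ge c+\frac12|\nabla u|^2$ and $k+\partial_\eta u>0$. By \eqref{eq:conf} the boundary is strictly convex for $e^{2u}g$, so \eqref{eq:second} applies. Put $\zeta=e^{u/2}\xi$ and pass to the $g$-arclength $s\in[0,\infty)$:
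\[
\int\big(c+\tfrac12(u')^2\big)\xi^2\,ds\le\int\big(\xi'+\tfrac12u'\xi\big)^2ds\le\int\big(2(\xi')^2+\tfrac12(u')^2\xi^2\big)\,ds .
\]
Thus $c\int\xi^2\le2\int(\xi')^2$ for all $\xi\in C_c^\infty(0,\infty)$, which is false.

Assume \ref{c2}. By \eqref{eq:u0} and Lemma~\ref{lem:complete}, the metric $\omega^2g$ has $\tilde K\ge0$ and $\tilde k>0$, and is complete. Suppose that $\partial L\ne\emptyset$. A boundary circle would force $L$ to be a compact disc, so $\partial L$ contains arcs $\alpha$ of arbitrarily large $g$-length. Join the endpoints of $\alpha$ by a shortest path for $\omega^2g$. Together with $\alpha$ it forms a simple closed curve, which bounds a disc with two corners of angle at most $\pi$. The Gauss--Bonnet theorem gives
\[
2\pi\ge\int_\alpha\tilde k\,d\tau=\int_\alpha H^{\partial M}\,ds ,
\]
which is impossible if $\alpha$ is long.
\end{proof}

\subsection{Embedded surfaces of bounded curvature}

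The gap between consecutive sheets of an embedded surface is integrable, since $M$ has finite volume. It also solves the Jacobi equation up to a quadratic error. On the surface halfway between the sheets the error becomes cubic, and this is what Lemma~\ref{lem:complete} can absorb.

\begin{proof}[Proof of Proposition~\ref{prop:ends}]
Suppose that $E$ is not compact. In this proof constants may depend on $E$. We work on the double cover of $E$ whose points $x$ come with a choice of unit normal $\nu$, and \emph{all assertions concern points outside a large compact set}. Since $E$ is embedded, such points stay at a definite distance in $M$ from the compact set $\{d(\cdot,\partial E)\le1\}$. So the boundary does not interfere, and interior estimates bound all derivatives of $A$.

\step{1} \emph{The gap function.} For a small fixed $\rho>0$, the map $(y,t)\mapsto\exp_y(t\nu)$ is an almost isometric chart on $B_{4\rho}(x)\times(-\rho,\rho)$. The sheets of $E$ have bounded curvature and do not cross, so sheets that come close are almost parallel. Hence there is a fixed $\delta\ll\rho$ such that each point of $E$ in $B_\rho(x)\times(0,\delta)$ lies on a graph $\{t=v(y)\}\subset E$ over $B_{3\rho}(x)$, with $v$ positive and small in $C^1$. Any two of these graphs are equal or disjoint. Both $v$ and $0$ solve the minimal surface equation, so the Harnack inequality and Schauder estimates give
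\begin{equation}\label{eq:harnack}
\|v\|_{C^3(B_{2\rho}(x))}\le C_0\inf_{B_{2\rho}(x)}v .
\end{equation}
Define
\[
w(x)=\sup\{s\le\delta:\ \exp_x(t\nu)\notin E\text{ for }0<t<s\}.
\]
This is positive because $E$ is embedded. If $w(x)<\delta$, the graphs above form a non-empty, totally ordered family. Their infimum $v$ is again a solution satisfying \eqref{eq:harnack}, and $w=\min\{v,\delta\}$ on $B_\rho(x)$. Consequently:
\begin{itemize}
\item $w$ is continuous, and $w(x)\le C_0w(y)$ whenever $d(x,y)<\rho$;
\item where $w<\delta$, it is smooth, its graph is minimal, and $|\nabla^iw|\le C_0w$ for $i\le3$.
\end{itemize}

\step{2} \emph{Integrability.} We claim that $(x,t)\mapsto\exp_x(t\nu)$ is injective on $\{0<t<w(x)/(2C_0)\}$. Let $(x,t)$ and $(x',t')$ have the same image, with $t'\le t$. In the chart at $x$, the point $x'$ has coordinates $(y,s)$ with $y\in B_\rho(x)$ and $|s-t|\le t'$. Thus $0\le s\le2t<w(y)$, which forces $s=0$. Then $t'=t$ and the normal segment from $x'$ is vertical, so $x'=x$.

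Since $M$ has finite volume, it follows that $\int w<\infty$. By Step 1 we have $w(x)\le C\int_{B_\rho(x)}w$, so $w\to0$ at infinity. Now fix a unit speed ray $\sigma$. A given point belongs to $B_\rho(\sigma(s))$ only for $s$ in an interval of length $2\rho$. Hence
\begin{equation}\label{eq:finite}
\int_\sigma w\,ds<\infty .
\end{equation}

\step{3} \emph{The middle surface.} Let $N$ be a closed, connected subdomain with smooth compact boundary that contains a tail of $\sigma$ and on which $w$ is small. For $0\le t\le1$, let $H_t$ be the mean curvature of the immersion $F_t(x)=\exp_x(tw(x)\nu)$ of $N$. Both $H_t$ and $\nabla H_t$ are smooth functions, uniformly in $x$, of the $3$-jet of $tw$. So Step 1 gives $|\partial_t^3H_t|\le Cw^3$ and $|\partial_t^2\nabla H_t|\le Cw^2$. Since $H_0=H_1=0$, Taylor expansion at $t=1/2$ yields
\[
\partial_tH_t\big|_{t=1/2}=O(w^3),\qquad\nabla H_{1/2}=O(w^2).
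\]
From now on all geometric quantities refer to $F_{1/2}$. The induced metric $h$ is uniformly equivalent to that of $E$, hence complete. The velocity $\partial_tF_t$ has length $w$. Denote by $T$ its tangential part and by $\omega\in[w/2,w]$ its normal component. The variation formula $\partial_tH_t=-J\omega+\langle\nabla H_t,T\rangle$ shows that $|J\omega|\le C\omega^3$. By \eqref{eq:jac} and $R_g\ge0$, the function $u=\log\omega$ satisfies
\[
K-\Delta u\ge|\nabla u|^2-\omega^{-1}J\omega\ge|\nabla u|^2-C\omega^2 .
\]
For $\tilde h=\omega^2h$ this reads $\tilde K\ge|du|^2_{\tilde h}-C$. By Lemma~\ref{lem:complete}, $\tilde h$ is complete. But the tail of $\sigma$ is a divergent path of finite $\tilde h$-length, by \eqref{eq:finite}. This is a contradiction.
\end{proof}

\section{The area bound}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{sub:limits} we have $\Sigma\cap\partial M=\partial\Sigma$, so the results of Section~\ref{sec:balls} apply. It suffices to bound the area. Indeed, the lower bound in Lemma~\ref{lem:cover} then controls the intrinsic diameter, and Proposition~\ref{prop:balls} controls the total curvature. The Gauss--Bonnet theorem and \eqref{eq:trace} with $f=1$ give
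\[
-2\pi\chi(\Sigma)=-\int_\Sigma K-\int_{\partial\Sigma}k\le\frac12\int_\Sigma|A|^2+C\,\area(\Sigma),
\]
which bounds the genus and the number of boundary components.

Suppose then that $\Sigma_j$ are surfaces as in the statement with $\area(\Sigma_j)\to\infty$. Let $P_j\subset\Sigma_j$ be given by Corollary~\ref{cor:curv}. Pass to a subsequence such that $\area(\Sigma_j\cap U)$ converges in $[0,\infty]$ for every $U$ in a countable base of $M$. Following White \cite{Whi16}, consider the area blow-up set
\[
Z=\{z\in M:\ \area(\Sigma_j\cap U)\to\infty\text{ for every neighbourhood $U$ of $z$}\}.
\]
It is compact and non-empty, and does not change if we pass to further subsequences. The areas are locally bounded in $M\setminus Z$.

\step{1} \emph{Condition \ref{c1} is impossible. Under \ref{c2}, $Z$ is disjoint from $\partial M$, and each $z\in Z$ is the centre of a minimal disc $D\subset Z$ that is a smooth subsequential limit of discs $D_j\subset\Sigma_j$.}

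Fix $z\in Z$ and $n\in\N$. By Proposition~\ref{prop:balls}, for large $j$ the part of $\Sigma_j$ within ambient distance $1/n$ of $z$ cannot be covered by $n+I$ intrinsic balls of radius $n$. So there are sets $S_j\subset\Sigma_j$, converging to $z$, made of $n_j\to\infty$ points at intrinsic distance at least $n_j$ from one another and from $P_j$. The balls of radius $n_j/2$ about these points are disjoint, and $|A|\le C$ on them.

Pick $x_j\in S_j$. Along a subsequence, $(\Sigma_j,x_j)$ converges to a complete, simply connected surface $L$. It is non-compact, because the $\Sigma_j$ are connected and their diameters diverge. By Lemma~\ref{lem:sheets}, $L$ has a positive Jacobi field. Under \ref{c1} this contradicts Lemma~\ref{lem:jacobi}, and the theorem is proved in that case.

From now on assume \ref{c2}. Lemma~\ref{lem:jacobi} gives $\partial L=\emptyset$, so $z\notin\partial M$. By Lemma~\ref{lem:sheets}, any choice of base points in $S_j$ leads to the same limit. Thus $n_j$ disjoint sheets converge to $L$, and the image of $L$ lies in $Z$. We take for $D$ a small disc of $L$.

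\step{2} \emph{Suppose that, along a subsequence, points $y_j,y_j'\in\Sigma_j$ with $d(y_j,y_j')$ bounded converge to $y$ and $y'$. If $y\in Z$, then $y'\in Z$.}

Join the points by uniformly Lipschitz paths $\gamma_j\colon[0,1]\to\Sigma_j$, which we may assume to converge to a path $\gamma$. The set $\gamma^{-1}(Z)$ is closed, and it suffices to show that it is open. Let $z=\gamma(t_0)\in Z$, and take $D_j\to D$ as in Step 1. Let $U$ be a small ambient ball about $z$, and let $\Gamma_j$ be the component of $\Sigma_j\cap U$ containing $\gamma_j(t_0)$.

If $\Gamma_j$ has a point with $d(\cdot,P_j)\ge2$, then it is a small graph by Corollary~\ref{cor:curv}. Otherwise it lies in at most $I$ intrinsic balls of radius $2$, and Proposition~\ref{prop:balls} applies. In both cases its area and total curvature are bounded. By Theorem~\ref{thm:CS}, a subsequence converges to an embedded minimal surface $\Gamma$, which contains $\gamma(t)$ for $t$ near $t_0$.

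If $\Gamma$ and $D$ did not coincide near $z$, they would cross transversally along arcs, hence at a point of smooth convergence. Then $\Gamma_j$ would cross $D_j$, although $\Sigma_j$ is embedded. So $\gamma(t)\in D\subset Z$ for $t$ near $t_0$.

\step{3} \emph{Conclusion.} Passing to a subsequence, $\Sigma_j$ converges in the Hausdorff sense to a compact set $X\supset Z$. This set is connected and meets $\partial M$, because each $\Sigma_j$ is connected and has non-empty boundary. We may also assume that the balls $\overline{B_2(p)}$, $p\in P_j$, converge to at most $I$ compact sets. By Step 2, each of these is contained in $Z$ or disjoint from it. Let $F$ be the union of $\partial M$ with those of the second kind. It is compact and disjoint from $Z$.

On compact subsets of $M\setminus(Z\cup F)$ the areas are bounded, and $d(\cdot,P_j)>2$ for large $j$. Therefore $Y=X\setminus(Z\cup F)$ is a properly embedded minimal surface in that open set, with $|A|\le C$. By Sard's theorem, $Z$ has an open neighbourhood $U$ with $\overline U\cap F=\emptyset$ whose boundary is smooth and transverse to $Y$. The set $Y\cap\partial U=X\cap\partial U$ is a compact one-manifold. So only finitely many components $E_1,\dots,E_n$ of $Y\cap\overline U$ meet $\partial U$, and they have compact boundary.

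Each point of $E_i$ is the centre of a disc of fixed radius that is a smooth limit of intrinsic discs in $\Sigma_j$. This disc misses $F$ if the radius is small, and it misses $Z$ by Step 2, so it lies in $Y$. Hence $E_i$ is complete, and by Proposition~\ref{prop:ends} it is compact. It follows that
\[
(X\setminus U)\cup E_1\cup\dots\cup E_n
\]
is both closed and open in $X$. It contains the non-empty set $X\cap\partial M$ and is disjoint from the non-empty set $Z$. This contradicts the connectedness of $X$.
\end{proof}

\end{document}
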